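\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bs}{{\bf s}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bN}{{\bf N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\def\d{{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\title{Self-similar fragmentations with a Poissonian semigroup, and the stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miermont computed the dislocation measure of the fragmentation obtained by cutting the stable tree at heights, and showed that its marginals are mixtures of conditioned Poisson clouds. We find the characteristics of every self-similar fragmentation whose semigroup has this form. Nothing is assumed about the index, the erosion or the loss of mass, and the cloud may have any L\'evy density. Miermont's theorem is a special case, and it acquires a converse: the height fragmentations of stable trees are the only conservative examples with negative index. We also obtain a two-parameter family of conservative examples with positive index, and the dislocation measure of the stable tree cut along Brownian labels.
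\end{abstract}

\noindent{\bf A.M.S. Classification. }60J25, 60G52, 60J80.

\section{Introduction}

A self-similar fragmentation is specified by its infinitesimal characteristics, and its law at a fixed time can seldom be computed. In the known solvable cases, that law is usually a mixture of Poisson clouds conditioned on their sum. This is so for the fragmentations of the Brownian tree \cite{AP,B02}, for those of the stable tree at heights \cite{M1} and at nodes \cite{M2}, and for the Dirichlet and Poisson--Dirichlet fragmentations of \cite{BG,DGM}. The aim of this paper is to determine all the fragmentations with such a semigroup.

Let $S$ be the set of sequences $\bs=(s_1\geq s_2\geq\ldots\geq0)$ with sum at most $1$. The law of an $S$-valued self-similar fragmentation $F$ is given by an index $\beta\in\mathbb R$, an erosion coefficient $c\geq0$, and a dislocation measure $\nu$ on $S\setminus\{(1,0,\ldots)\}$ that integrates $1-s_1$ \cite{B01,B02,JB}. A fragment of mass $x$ turns into $x\bs$ at rate $x^\beta\nu(\d\bs)$. We write $P_x$ for the law of $(xF(x^\beta t),t\geq0)$, and call $F$ {\em conservative} if $\sum s_i=1$ $\nu$-a.e. We always assume that $\nu(s_2>0)>0$, since otherwise there is never more than one fragment.

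For $0<\gamma<1$, let $T$ be the subordinator with Laplace exponent $\lambda^\gamma$. Its L\'evy density is $c_\gamma x^{-1-\gamma}$, where $c_\gamma=\gamma/\Gamma(1-\gamma)$, and $\Delta T_{[0,\ell]}$ denotes its ranked jumps up to time $\ell$. Let $F^-(t)$ be the ranked masses of the subtrees above height $t$ in the stable tree of index $\alpha=1/\gamma\in(1,2)$. Miermont \cite{M1} proved that $F^-$ has index $\gamma-1$, no erosion, and dislocation measure
\begin{equation}\label{mier}
D_\alpha E\left[T_1;\frac{\Delta T_{[0,1]}}{T_1}\in\d\bs\right],\qquad D_\alpha=\frac{\alpha(\alpha-1)\Gamma(1-1/\alpha)}{\Gamma(2-\alpha)}.
\end{equation}
He also showed \cite[Proposition 4]{M1} that, from any initial mass, the law of $F^-(t)$ has the form
\begin{equation}\label{mix}
\int W(\d\ell,\d z)\,P(\Delta T_{[0,\ell]}\in\cdot\mid T_\ell=z)
\end{equation}
for some probability measure $W$, where $\ell=0$ stands for a single fragment of mass $z$.

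Formula (\ref{mier}) was extended to L\'evy trees by Delmas \cite{D}, in general at the price of self-similarity. Haas, Pitman and Winkel \cite{HPW} embedded it in a two-parameter family, and characterized stable trees by their invariance under re-rooting. McCullagh, Pitman and Winkel \cite{MPW} classified the consistent {\em splitting rules} of Gibbs form. About {\em marginals}, the closest result that we know is due to Miermont and Schweinsberg \cite{MS}: among stable subordinators, only that of index $1/2$ gives a self-similar fragmentation with $W=\delta_{(t,1)}$ in (\ref{mix}). Here $W$ is arbitrary, and so is the L\'evy density.

Call {\em L\'evy density} a Borel function $\rho\geq0$ on $(0,\infty)$ that integrates $1\wedge x$. The symbol $\sum^{\neq}f$ denotes the sum of $f(x_{i_1},\ldots,x_{i_k})$ over the $k$-tuples of distinct indices of non-zero terms of a sequence $\bx$.

\begin{defn}
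A random ranked sequence with bounded sum is a {\em $\rho$-cloud} if for each $k\geq2$ there is a $\sigma$-finite measure $G_k$ such that, for all $f\geq0$,
$$E\Big[\sum\nolimits^{\neq}f\Big]=\int G_k(\d z)\int_{x_1+\cdots+x_k=z}f(x_1,\ldots,x_k)\prod_{j=1}^k\rho(x_j)\,\d x_1\cdots\d x_{k-1}.$$
For $\gamma<1$ and $\rho(x)=x^{-1-\gamma}e^{-x}$ we speak of a {\em $\gamma$-cloud}. We call $F$ {\em Poissonian} if, for some L\'evy density $\rho$, $F(t)$ is a $\rho$-cloud under $P_x$ for all $t,x>0$.
\end{defn}

Multiplying $\rho$ by $Ce^{bx}$ does not change the notion. By the Palm formula, (\ref{mix}) is a $\rho$-cloud when $T$ has L\'evy density $\rho$. Conversely, for $0<\gamma<1$ every $\gamma$-cloud has the form (\ref{mix}), see Lemma \ref{cloud}.

For $\bp=(p_1,\ldots,p_k)\in[1,\infty)^k$ put
$$|\bp|=\sum_jp_j,\qquad\Gamma_\gamma(\bp)=\prod_j\Gamma(p_j-\gamma),\qquad\Sigma_\bp(\bx)=\sum\nolimits^{\neq}x_{i_1}^{p_1}\cdots x_{i_k}^{p_k}.$$
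The pair $(c,\nu)$ is determined by the rates $\kappa(\bp)=\nu(\Sigma_\bp)$ for $k\geq2$, together with
$$\kappa(p)=-\Phi(p),\qquad\Phi(p)=cp+\int_S\Big(1-\sum_is_i^p\Big)\nu(\d\bs).$$

We now list the building blocks of the answer. Fix $\gamma<1$ and $\beta\in(-1,0)\cup(0,1]$. Let $\delta_{\bf0}$ be the Dirac mass at $(0,0,\ldots)$. For $\eta\geq0$ set
$$\mu_\eta(\d\bs)=E\left[(\eta+T_1)^{\gamma-\beta};\frac{\Delta T_{[0,1]}}{\eta+T_1}\in\d\bs\right],$$
and define $\mu^*_\eta$ in the same way with the weight $T_1(\eta+T_1)^{\gamma-\beta}$. Let $\mu^{\rm bin}$ be the image of $(s(1-s))^{-1-\gamma}\d s$ on $[1/2,1)$ under $s\mapsto(s,1-s,0,\ldots)$. Let $\mu^{\rm un}$ be the image of $s^{-\gamma}(1-s)^{\beta-2}\d s$ on $(0,1)$ under $s\mapsto(s,0,\ldots)$. Finally, let ${\cal D}_\theta$ be the law of a Poisson--Dirichlet ${\rm PD}(\gamma,\theta)$ sequence multiplied by an independent ${\rm Beta}(\theta,\beta-\gamma-\theta)$ variable, the latter being $1$ if $\theta=\beta-\gamma$. Here $0<\theta\leq\beta-\gamma$. When $\gamma<0$ we also require $\theta=j|\gamma|$ with $j$ an integer, and ${\rm PD}(\gamma,\theta)$ is the ranked Dirichlet law with $j$ parameters equal to $|\gamma|$.

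Each of these measures is called {\em elementary} in the range shown below, where it receives a {\em renormalized mass} $M$. We write $J_\eta$ for the meromorphic continuation of $J_\eta(a)=\int_0^\infty\lambda^{a-1}e^{-\eta\lambda-\lambda^\gamma}\d\lambda$, and removable singularities are filled in.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
measure&range&$M$\\\hline
$\delta_{\bf0}$&always&$1$\\
$\mu_\eta$&$\gamma>0$, $\beta>-\gamma$&$J_\eta(\beta-\gamma)/\Gamma(\beta-\gamma)$\\
$\mu^*_\eta$&$1-\gamma<\beta<1$&$\gamma J_\eta(\beta-1)/\Gamma(\beta-\gamma)$\\
$\mu^{\rm bin}$&$\gamma>0$, $\beta\in\{-\gamma,1-\gamma\}$&$\Gamma(-\gamma)^2/(2\Gamma(-2\gamma))$\\
$\mu^{\rm un}$&$0<\beta<1$&$\Gamma(1-\gamma)\Gamma(\beta-1)/\Gamma(\beta-\gamma)$\\
${\cal D}_\theta$&$\gamma\leq0<\beta$&$1$
\end{tabular}
\end{center}
A {\em mixture} of elementary measures is their integral against a positive $\sigma$-finite measure, with $(\gamma,\beta)$ fixed. We extend $M$ to mixtures by integration.

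\begin{thm}\label{T1}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $F$ is Poissonian.
\item[\rm(b)] For each $t>0$ there is $\gamma_t<1$ such that $F(t)$ is a $\gamma_t$-cloud under $P_1$.
\item[\rm(c)] There are $\gamma<1$ and real numbers $a_k,b_k$ such that
\begin{equation}\label{crit}
\kappa(\bp)=\frac{a_k+b_k(|\bp|-k\gamma)}{\Gamma(|\bp|+\beta-\gamma)}\,\Gamma_\gamma(\bp),\qquad k\geq1,\ \bp\in[1,\infty)^k.
\end{equation}
\item[\rm(d)] $c=0$, $\beta\in(-1,0)\cup(0,1]$, and for some $\gamma<1$ the measure $\nu$ is a mixture of elementary measures, with $M(\nu)=0$ unless $\beta=1$.
\end{itemize}
The number $\gamma$ is the same in {\rm(c)} and {\rm(d)}, every $F(t)$ is a $\gamma$-cloud, and the density in {\rm(a)} is a.e.\ of the form $Cx^{-1-\gamma}e^{-bx}$.
\end{thm}

\begin{thm}\label{T2}
A Poissonian fragmentation with parameters $(\gamma,\beta)$ exists if and only if
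$$-\min(\gamma,1-\gamma)\leq\beta<0,\quad\mbox{or}\quad|\gamma|<\beta\leq1,\quad\mbox{or}\quad\beta=|\gamma|\mbox{ and }\gamma\in[-1,0)\cup[1/2,1).$$
When $\beta<0$, it is conservative if and only if $\beta=\gamma-1$. Up to a linear time-change, the conservative ones are the following.
\begin{itemize}
\item[\rm(i)] $1/2\leq\gamma<1$ and $\beta=\gamma-1$: the height fragmentation of the stable tree of index $1/\gamma$, the Brownian tree included.
\item[\rm(ii)] $\max(\gamma,1-\gamma)\leq\beta<1$ and
$$\nu=\mu+\frac{\Gamma(1+\beta-\gamma)}{\Gamma(\beta/\gamma)}\,|M(\mu)|\,\mu_0,$$
where $\mu=\mu_0^*$ if $\beta>1-\gamma$ and $\mu=\mu^{\rm bin}$ if $\beta=1-\gamma$.
\item[\rm(iii)] $\beta=1$ and $\nu={\rm PD}(\gamma,1-\gamma)$, with $\gamma\in[0,1)\cup\{-1,-1/2,-1/3,\ldots\}$.
\end{itemize}
\end{thm}

Thus the index of $F^-$ and the mere shape (\ref{mix}) of its marginals force (\ref{mier}) up to a constant. The edge $\beta=\gamma$ of family (ii) consists of the fragmentations of \cite{AP} and \cite{M2}, and (iii) is the family of \cite{BG,DGM}. The other members of (ii), which interpolate between these, seem to be new.

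The examples that lose mass also occur on the stable tree. Label the stable tree of index $\alpha=1/\gamma\in(1,2]$ by a standard Brownian motion started from $0$ at the root. Let $F^{\rm lab}(t)$ be the ranked masses of the components of the set of vertices that have a strict ancestor with label $t$.

\begin{thm}\label{T3}
The process $F^{\rm lab}$ is a Poissonian self-similar fragmentation with index $(\gamma-1)/2$ and no erosion. Its dislocation measure is given by {\rm(\ref{crit})} with $b_k=0$ and
$$a_k=(-1)^kc_\gamma^{k-1}\Psi^{(k)}(0+),\qquad\Psi(w)=2\sqrt{\frac{(1+w)^{\alpha+1}-1}{\alpha+1}-w}.$$
\end{thm}

The numerator in (\ref{crit}) plays the role of an affine rate for merging $k$ fragments backwards in time. The idea that Gibbs marginals go with affine merging rates is due to Berestycki and Pitman \cite{BP}, for binary fragmentations of a finite set.

Sect.\ \ref{prelim} gathers facts on clouds, on moments of fragmentations and on the elementary measures. Theorem \ref{T1} is proved in Sect.\ \ref{study}, Theorem \ref{T2} in Sect.\ \ref{adm}, and Theorem \ref{T3} in Sect.\ \ref{labels}.

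\section{Preliminaries}\label{prelim}

\subsection{Conditioned Poisson clouds}

Say that a function $g(\bp)$ has {\em type $\gamma$} if, for each $k$ and all large enough $p_1,\ldots,p_k$, the ratio $g(\bp)/\Gamma_\gamma(\bp)$ depends only on $k$ and $|\bp|$. This is no condition when $k=1$.

\begin{lmm}\label{cloud}
A random ranked sequence $X$ with bounded sum $z$ is a $\gamma$-cloud if and only if $E[\Sigma_\bp(X)]$ has type $\gamma$. In that case $X$ has a law of the form {\rm(\ref{mix})} if $\gamma>0$. If $\gamma\leq0$, then given $z>0$ the law of $X/z$ is a mixture of laws ${\rm PD}(\gamma,\theta)$.
\end{lmm}

\begin{proof}
For a $\gamma$-cloud, Dirichlet's integral gives the stated form of the moments, for all $p_j\geq1$. Conversely, fix a large $q$ and weight the $k$-th factorial moment measure by $\prod x_j^q$. By the multinomial formula, this compactly supported measure has the same moments as the one under which $\sum x_j$ keeps its distribution and the ratios $x_i/\sum x_j$ form an independent Dirichlet$(q-\gamma,\ldots,q-\gamma)$ vector. The two measures coincide, so $X$ is a $\gamma$-cloud.

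Next, $z\Sigma_\bp=\Sigma_{(\bp,1)}+\sum_j\Sigma_{\bp+{\bf e}_j}$, where the ${\bf e}_j$ are the unit vectors. By induction, $E[z^n\Sigma_\bp]/\Gamma_\gamma(\bp)$ depends only on $n$, $k$ and $|\bp|$, for all integer $\bp$. Since $z$ is bounded, the same holds for $E[\Sigma_\bp\mid z]$. In other words, given $z$, the sequence $X/z$ directs an exchangeable Gibbs partition of type $\gamma$. The remaining assertions are Gnedin and Pitman's description of these partitions \cite[Theorem 12]{GP}.
\end{proof}

\begin{lmm}\label{luk}
If $F$ is Poissonian, then $\rho(x)=Cx^{-1-\gamma}e^{-bx}$ a.e., for some $\gamma<1$.
\end{lmm}

\begin{proof}
Take $t$ with $P(F_2(t)>0)>0$. Weight the second factorial moment measure of $F(t)$ by $x_1x_2$, and write it as $G(\d z)L_z(\d u)$ in the variables $z=x_1+x_2$ and $u=x_1/z$. Let $K_z$ be the probability proportional to $u(1-u)\rho(zu)\rho(z(1-u))\d u$, when there is one. For every $x>0$ the sequence $xF(t)$ is a $\rho$-cloud, so $K_{xz}=L_z$ for $G$-a.e.\ $z$. By Fubini's theorem, $K_z$ is the same for Lebesgue-a.e.\ $z$.

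Now let $Y,Y'$ be independent, with density proportional to $xe^{-x}\rho(x)$. The law of $Y/(Y+Y')$ given $Y+Y'=z$ is $K_z$, so these two variables are independent. By Lukacs' theorem \cite{L}, $Y$ has a gamma law.
\end{proof}

\subsection{Moments of self-similar fragmentations}

Put $m_t^x(\bp)=E_x[\Sigma_\bp(F(t))]$ and $m_t=m_t^1$. Then $m_t^x(\bp)=x^{|\bp|}m_{x^\beta t}(\bp)$ and $0\leq m_t\leq1$, while $m_0(\bp)$ is $1$ for $k=1$ and $0$ otherwise. The function $\Phi$ is increasing, strictly concave, positive on $(1,\infty)$ and $O(p)$ at infinity. For $k\geq2$ we have $\kappa(\bp)\leq\kappa(1,1)\leq2\nu(1-s_1)$. Moreover $\kappa$ is analytic for ${\rm Re}\,p_j>1$ and continuous up to $p_j=1$. For $I\subset[k]=\{1,\ldots,k\}$ we write $\bp_I=(p_j,j\in I)$.

We use two consequences of Bertoin's construction of the partition-valued process \cite{B01,B02}. First, $m_t(p)$ is the moment of order $p-1$ of the tagged fragment, which is the Lamperti transform of a subordinator with Laplace exponent $\Phi(1+\cdot)$. Dynkin's formula gives
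\begin{equation}\label{tag}
m_t(p)=1-\Phi(p)\int_0^tm_r(p+\beta)\,\d r,\qquad p>1,\ p+\beta>1.
\end{equation}
Second, for $k\geq2$ and $p_j>1$,
\begin{equation}\label{sep}
m^x_t(\bp)=\int_0^tE_x\Big[\sum_iF_i(r)^\beta Q_{t-r}(F_i(r))\Big]\d r,\qquad
Q_t(y)=\int\nu(\d\bs)\sum_\pi\sum_{(i_I)}\prod_{I\in\pi}m_t^{ys_{i_I}}(\bp_I).
\end{equation}
Here $\pi$ runs over the partitions of $[k]$ with at least two blocks, and the indices $i_I$ are distinct. Indeed, if $\lambda_j$ is the mass of the block containing $j$, then $m_t(\bp)$ is the expectation of $\prod\lambda_j(t)^{p_j-1}$ on the event that $1,\ldots,k$ lie in distinct blocks. Apply the compensation formula and the branching property at the first time when these integers are separated. A separation that sends one of them to dust contributes nothing, and the others give (\ref{sep}).

\begin{lmm}\label{fwd}
If all $p_j\geq2+|\beta|$, then $t\mapsto m_t(\bp)$ is Lipschitz and $C^1$ on $[0,\infty)$, and
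\begin{equation}\label{forw}
\partial_tm_t(\bp)=\sum_{\emptyset\neq I\subset[k]}\kappa(\bp_I)\,m_t(|\bp_I|+\beta,\bp_{I^c}).
\end{equation}
\end{lmm}

\begin{proof}
By (\ref{tag}), (\ref{sep}) and the bound $Q_t(y)\leq Cy^{|\bp|}$, we have $|m_h(\bp)-m_0(\bp)|\leq Ch$ for all $h$. The same formulas give $(m_h(\bp)-m_0(\bp))/h\to\kappa(\bp)$ as $h\downarrow0$, because $Q_h(y)\to\kappa(\bp)$ as $(h,y)\to(0,1)$. By the branching property,
$$m_{t+h}(\bp)=\sum_\pi E\Big[\sum_{(i_I)}\prod_{I\in\pi}F_{i_I}(t)^{|\bp_I|}\,m_{hF_{i_I}(t)^\beta}(\bp_I)\Big],$$
where $\pi$ now runs over all partitions of $[k]$. Since $|\bp_I|+\beta\geq2$, the function $m_\cdot(\bp)$ is Lipschitz, and dominated convergence gives (\ref{forw}) for its right derivative. The right-hand side of (\ref{forw}) is continuous because $F$ is continuous in probability.
\end{proof}

Applying the lemma twice, we get for large $p_j$
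\begin{equation}\label{taylor}
m_t=m_0+t\kappa+\tfrac{t^2}2\kappa_2+o(t^2),\qquad\kappa_2(\bp)=\sum_{\emptyset\neq I\subset[k]}\kappa(\bp_I)\,\kappa(|\bp_I|+\beta,\bp_{I^c}).
\end{equation}

\subsection{The elementary measures}

\begin{lmm}\label{elem}
Elementary measures integrate $1-s_1$. Let $c=0$, and let $\nu$ be a mixture of elementary measures that integrates $1-s_1$. Then {\rm(\ref{crit})} holds for $k\geq2$, and
\begin{equation}\label{phiM}
\Phi(p)=M(\nu)-(a_1+b_1(p-\gamma))\frac{\Gamma(p-\gamma)}{\Gamma(p+\beta-\gamma)}
\end{equation}
for some $a_1,b_1$. If $\beta<0$, all the $b_k$ vanish.
\end{lmm}

\begin{proof}
The Palm formula gives
$$E[e^{-\lambda T_1}\Sigma_\bp(\Delta T_{[0,1]})]=e^{-\lambda^\gamma}c_\gamma^k\lambda^{k\gamma-|\bp|}\Gamma_\gamma(\bp),$$
and differentiating in $\lambda$ inserts a factor $-T_1$. Write $(\eta+T_1)^{\gamma-\beta-|\bp|}$ as a gamma integral in $\lambda$. For $k\geq2$ we obtain (\ref{crit}), with
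\begin{equation}\label{ab}
\begin{array}{lll}
a_k=c_\gamma^kJ_\eta(\beta+(k-1)\gamma),&b_k=0&\mbox{for }\mu_\eta,\\[2pt]
a_k=\gamma c_\gamma^kJ_\eta(\beta+k\gamma-1),&b_k=c_\gamma^kJ_\eta(\beta+(k-1)\gamma-1)&\mbox{for }\mu^*_\eta.
\end{array}
\end{equation}
The same computation shows that $\mu_\eta(\Sigma_{1,1})$ is finite exactly when $\beta>-\gamma$, and $\mu_\eta^*(\Sigma_{1,1})$ exactly when $\beta>1-\gamma$. Now $\Sigma_{1,1}/2\leq1-s_1\leq\Sigma_{1,1}+2\eta/(\eta+T_1)$, and $T_1$ has moments of all orders less than $\gamma$. So these are exactly the ranges in which $1-s_1$ is integrable.

For $\beta>1$ the two measures are finite, their total masses are given by the table, and the computation also applies to $k=1$. Analytic continuation in $\beta$ then gives (\ref{phiM}) in the ranges of the table, with $a_1,b_1$ as in (\ref{ab}). These coefficients are finite, since
\begin{equation}\label{Jneg}
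J_\eta(a)=\int_0^\infty\lambda^{a-1}(e^{-\eta\lambda-\lambda^\gamma}-1)\,\d\lambda\in(-\infty,0)\qquad\mbox{for }-\gamma<a<0.
\end{equation}

Let $B$ be the analytically continued beta function. For $\mu^{\rm bin}$ we have $\kappa(p,q)=B(p-\gamma,q-\gamma)$ and $\Phi(p)=\frac12B(-\gamma,-\gamma)-B(p-\gamma,-\gamma)$. For $\mu^{\rm un}$ we have $\Phi(p)=B(1-\gamma,\beta-1)-B(p+1-\gamma,\beta-1)$. These have the required form.

Multiply a ${\cal D}_\theta$ sequence by an independent gamma variable of shape $\beta-\gamma$. The result is the jump sequence of a gamma subordinator on $[0,\theta]$ if $\gamma=0$, and a sample of $\theta/|\gamma|$ gamma variables of shape $|\gamma|$ if $\gamma<0$. In both cases $E[\Sigma_\bp]$ is $\Gamma_\gamma(\bp)$ times a function of $k$, as required.

Finally, the coefficients can be integrated over a mixture, because they are fixed linear combinations of finitely many values of $\kappa$. For $M$ and $\beta\neq1$, this uses the linear independence of the three functions of $p$ in (\ref{phiM}). For $\beta=1$ we have $b_1=0$, and two functions suffice.
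\end{proof}

\section{Study of Poissonian fragmentations}\label{study}

Lemma \ref{luk} shows that (a) implies (b). The rest of the proof of Theorem \ref{T1} has four steps. We deduce (c) from (b) by means of (\ref{taylor}). We then read the index and the erosion from (c), and solve (c) for $\nu$. Last, we return from (c) to the semigroup.

\subsection{From the marginals to the rates}

Assume (b). In this subsection all the arguments $p,q,p_j$ are large.

\begin{lmm}\label{const}
There is $\gamma<1$ such that $\gamma_t=\gamma+o(t)$ as $t\downarrow0$.
\end{lmm}

\begin{proof}
Put $v_t=1/(2-\gamma_t)\in(0,1)$ and $w_t(p)=v_t^{p-2}\Gamma(p-\gamma_t)/\Gamma(2-\gamma_t)$. By Lemma \ref{cloud}, $m_t(p,q)/(w_t(p)w_t(q))$ depends only on $t$ and $p+q$. Hence, for small $t$,
\begin{equation}\label{ratio}
\frac{m_t(p+1,q)}{m_t(p,q+1)}=\frac{1+(p-2)v_t}{1+(q-2)v_t}.
\end{equation}
Since $\kappa(p,q)>0$, (\ref{taylor}) shows that $v_t=v+v't+o(t)$ with $v\in[0,1]$. Then $w_t\to w$, where $w=1$ if $v=0$, and otherwise $w$ is given by the same formula with $v$ and $\gamma=2-1/v$. It follows that $\kappa(p,q)=N(p+q)w(p)w(q)$ for some function $N>0$. Set
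$$f(p)=-\Phi(p)\frac{w(p+\beta)}{w(p)},\qquad U(p)=f(p+1)-f(p),\qquad V(p)=\frac{p-2}{1+(p-2)v}.$$
The terms of order $t$ in the logarithm of (\ref{ratio}) give
\begin{equation}\label{UV}
U(p)-U(q)=h(p+q)(V(p)-V(q)),\qquad h(r)=\frac{2v'N(r+1)}{N(r+1+\beta)}.
\end{equation}

Suppose $v=0$. Then $U(p)=\Phi(p)-\Phi(p+1)$ has a finite limit, and (\ref{UV}) gives $U(\infty)-U(q)=\lim_{r\to\infty}rh(r)$. So $U$ is constant, which contradicts strict concavity. Thus $v>0$. Also $\gamma<1$, for otherwise the bounded analytic function $\kappa(p,r-p)$ would be a positive multiple of $\Gamma(p-1)\Gamma(r-p-1)$ on $1<p<r-1$.

Suppose now $v'\neq0$. The function $r\mapsto\kappa(r/2,r/2)$ is the Mellin transform of a positive measure on $(0,1]$, so the ratio of its values at $r$ and $r+\beta$ has a positive finite limit. By Stirling's formula, $h(r)\sim Cr^\beta$ with $C\neq0$. Subtracting (\ref{UV}) for two values $q\neq q'$ gives
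$$U(q')-U(q)\sim Cp^\beta(V(q')-V(q)),\qquad p\to\infty.$$
Therefore $\beta=0$ and $\Phi(p+1)-\Phi(p)=C_1+C_2/(p-\gamma)$ with $C_2\neq0$. As $\Phi'$ converges at infinity, $\Phi(p)$ is an affine function plus $C_2\Gamma'(p-\gamma)/\Gamma(p-\gamma)$. For $\beta=0$, equation (\ref{forw}) integrates to
$$e^{-t\Phi(p)-t\Phi(q)}=e^{-t\Phi(p+q)}-(\Phi(p)+\Phi(q)-\Phi(p+q))\frac{m_t(p,q)}{\kappa(p,q)}.$$
Fix $t>0$ and $p+q$. The right-hand side extends to a meromorphic function of $p\in\mathbb C$, while the left-hand side has an essential singularity at $p=\gamma$. This contradiction gives $v'=0$.
\end{proof}

For $k\geq2$ we have $m_t=O(t)$. So Lemma \ref{const} and (\ref{taylor}) imply that $\kappa$ and $\kappa_2$ both have type $\gamma$. Write
$$\kappa(\bp)=N_k(|\bp|)\Gamma_\gamma(\bp),\qquad f_k(p)=N_k(p)\Gamma(p+\beta-\gamma).$$
Then
$$\frac{\kappa_2(\bp)}{\Gamma_\gamma(\bp)}=\sum_{j=1}^kN_{k-j+1}(|\bp|+\beta)\sum_{\#I=j}f_j(|\bp_I|)$$
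depends only on $k$ and $|\bp|$. We claim that each $f_j$ is affine on a half-line. Assume this for the indices less than $j$, and take $k=j+1$. The terms with $\#I<j$ or $\#I=k$ are functions of $|\bp|$. Since $N_2>0$, so is $\sum_if_j(|\bp|-p_i)$. Varying $p_1$ and $p_2$ with a fixed sum, we see that $f_j(p)+f_j(q)$ depends only on $p+q$. As $f_j$ is continuous, the claim follows.

This is (\ref{crit}) for large $p_j$, and hence for all $p_j\geq1$ by analyticity.

\subsection{Index and erosion}\label{index}

Assume (c). As $p\to\infty$, $\Phi(p)\sim-b_1p^{1-\beta}$ if $b_1\neq0$, and $\Phi(p)\sim-a_1p^{-\beta}$ otherwise. Since $\Phi$ is positive, increasing and $O(p)$, we get $\beta\in[0,1]$ in the first case and $\beta\in[-1,0]$ in the second. The values $\beta=0$ and $\beta=-1$ would make $\Phi$ affine. Hence $\beta\in(-1,0)\cup(0,1]$ and $\Phi(p)=o(p)$, so that $c=0$. Moreover $b_1=0$ and $a_1<0$ when $\beta<0$.

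\subsection{Dislocation measure}

Lemma \ref{elem} shows that (d) implies (c). When $\beta=1$, the constant $M(\nu)$ is absorbed into $b_1$. We now assume (c) and prove (d).

Let $\Omega$ be the set of pairs $(\bx,y)$, where $\bx$ is a ranked sequence with finite sum $z$, and $y\geq0$. Put $u=y+z$. Let $\tilde\nu$ be the image of $u^{\beta-\gamma-1}\d u\,\nu(\d\bs)$ under $\bx=u\bs$, $y=u(1-\sum s_i)$. Write $\rho_\lambda(\d x)=x^{-1-\gamma}e^{-\lambda x}\d x$. For $k\geq2$, $\lambda>0$ and $f\geq0$,
\begin{equation}\label{camp}
\tilde\nu\Big(e^{-\lambda u}\sum\nolimits^{\neq}f\Big)=\lambda^{-\beta-(k-1)\gamma}\int f\cdot\big(a_k+b_k\lambda(x_1+\cdots+x_k)\big)\,\d\rho_\lambda^{\otimes k}.
\end{equation}
Indeed, this is (\ref{crit}) when $f=\prod x_j^{p_j}$, and measures with exponential tails are determined by their moments.

\paragraph{Removing two fragments}
Take a bounded $\phi\geq0$ with compact support in $(0,\infty)^2$ and $\int\phi\,\d\rho_0^{\otimes2}=1$. The number $\sigma=\int(x_1+x_2)\phi\,\d\rho_0^{\otimes2}$ can take any positive value. Define a measure on $\Omega$ by
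$$R^\phi(g)=\tilde\nu\Big(\sum_{i\neq j}\phi(x_i,x_j)\,g(\bx^{ij},y)\Big),$$
where $\bx^{ij}$ is $\bx$ without its terms of indices $i$ and $j$. By (\ref{camp}), for all $k\geq0$,
$$R^\phi\Big(e^{-\lambda u}\sum\nolimits^{\neq}f\Big)=\lambda^{-\beta-(k+1)\gamma}\int f\cdot\big(a_{k+2}+b_{k+2}\lambda(\sigma+x_1+\cdots+x_k)\big)\,\d\rho_\lambda^{\otimes k}.$$
These integrals determine $R^\phi$, because the bounded functions $e^{-\lambda u}\Sigma_\bp$ span an algebra that generates the $\sigma$-field of $\Omega$. So $R^\phi$ is an affine function of $\sigma$, say $R^\phi=R+\sigma\sB$. Letting $\sigma\to0$ and $\sigma\to\infty$ shows that $R,\sB\geq0$.

We have $\sB(e^{-\lambda u})=b_2\lambda^{1-\beta-\gamma}$, so $\sB=0$ unless $\beta\geq1-\gamma$. If $\beta=1$, then (\ref{crit}) gives $p\kappa(p,1)\to b_2\Gamma(1-\gamma)$, whereas $\kappa(p,1)\leq\Phi(p+1)-\Phi(p)=O(p^{-2})$, so that $b_2=0$. Consequently
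\begin{equation}\label{Bzero}
\sB=0\quad\mbox{unless}\quad1-\gamma\leq\beta<1.
\end{equation}

Let $\sA$ be the signed measure $R-z\sB$. To integrate $z\sum^{\neq}f$, split $z$ into the $k$ selected terms and the others. We find that $L=\sA$ and $L=\sB$ both satisfy
\begin{equation}\label{cox}
L\Big(e^{-\lambda u}\sum\nolimits^{\neq}f\Big)=C_k(\lambda)\int f\,\d\rho_\lambda^{\otimes k},\qquad k\geq0,\ \lambda>0,
\end{equation}
with $C_k(\lambda)=(a_{k+2}-\Gamma(1-\gamma)b_{k+3})\lambda^{-\beta-(k+1)\gamma}$ and $C_k(\lambda)=b_{k+2}\lambda^{1-\beta-(k+1)\gamma}$ respectively. Say that a measure has {\em degree} $d$ if dilating a set by $t$ multiplies its measure by $t^d$. Then $\tilde\nu$, $\sA$ and $\sB$ have degrees $\beta-\gamma$, $\beta+\gamma$ and $\beta+\gamma-1$.

\begin{lmm}\label{mixed}
For $L=\sA$ or $\sB$, under each part of the Jordan decomposition of $e^{-u}L$, and given $y$, the point process $\bx$ is mixed Poisson based on $\rho_1$ if $\gamma\geq0$. It is mixed binomial based on $\rho_1$ if $\gamma<0$.
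\end{lmm}

\begin{proof}
If $L$ satisfies an identity of the form (\ref{cox}), then so does $yL=uL-zL$. Indeed, differentiation in $\lambda$ and the splitting of $z$ produce the same extra term $C_k(\lambda)\int(x_1+\cdots+x_k)f\,\d\rho_\lambda^{\otimes k}$, which cancels. So for every $n$, the factorial moment measures of $\bx$ under $y^ne^{-u}L$ are multiples of the $\rho_1^{\otimes k}$.

Let $K$ be the Markov kernel that keeps $y$ and replaces the points in $(\varepsilon,\infty)$ by as many independent points with law $\rho_1(\cdot\mid(\varepsilon,\infty))$. By the above, $K$ preserves the joint moments under $e^{-u}L$ of $y$ and of the numbers of points in sets bounded away from $0$. These variables are bounded by a multiple of the original $u$, so they have exponential moments. Hence $e^{-u}L$ is invariant under $K$. Its total variation is then dominated by its own image under $K$ and has the same mass, so the two Jordan parts are invariant as well.

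Given $y$, the process is therefore mixed binomial on each $(\varepsilon,\infty)$. Such a process is mixed Poisson if $\rho_1$ is infinite, and mixed binomial if $\rho_1$ is finite \cite[Chapter 12]{K}.
\end{proof}

Below we use that a locally finite measure of degree $d$ on $[0,\infty)$ is a multiple of $y^{d-1}\d y$ if $d>0$, is a multiple of $\delta_0$ if $d=0$, and vanishes if $d<0$.

\paragraph{At least two fragments, $\gamma>0$}
Let ${\cal P}_r$ be the law of $\Delta T_{[0,r]}$, $r\geq0$. These laws are mutually singular, and $e^{r-z}{\cal P}_r$ is the Poisson law with intensity $rc_\gamma\rho_1$. By Lemma \ref{mixed}, $\sA$ and $\sB$ are integrals of ${\cal P}_r\otimes\delta_y$ against measures that we denote by $\sA(\d r,\d y)$ and $\sB(\d r,\d y)$. Since $\sA+z\sB\geq0$ and $z$ has essential infimum $0$ under each ${\cal P}_r$, we get $\sA\geq0$.

The measures $R^\phi=\sA+(\sigma+z)\sB$ determine $\tilde\nu$ on $\{x_2>0\}$. By the Palm formula, this restriction is the sum of
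\begin{equation}\label{inf}
\int_{r>0}(c_\gamma r)^{-2}\big(\sA(\d r,\d y)+z\sB(\d r,\d y)\big)\,{\cal P}_r(\d\bx)
\end{equation}
and of the measure on two-point configurations
\begin{equation}\label{two}
\big(\sA(\{0\},\d y)+(x_1+x_2)\sB(\{0\},\d y)\big)\rho_0(\d x_1)\rho_0(\d x_2),\qquad x_1>x_2.
\end{equation}

A dilation by $t$ multiplies $r$ by $t^\gamma$. In the coordinates $(r,y)=(t^\gamma,\eta t)$, the measures $r^{-2}\sA$ and $r^{-2}\sB$ are therefore products of measures in $\eta$ with $t^{\beta-\gamma-1}\d t$ and $t^{\beta-\gamma-2}\d t$. Write $\bx=t\Delta T_{[0,1]}$ and substitute $u=t(\eta+T_1)$. Then (\ref{inf}) corresponds to a mixture of the $\mu_\eta$ and $\mu_\eta^*$. By (\ref{Bzero}) and the integrability ranges found in Lemma \ref{elem}, these occur only when they are elementary.

In (\ref{two}), suppose that one of the two measures in $y$ is non-zero and has positive degree. Then $\nu$ dominates a multiple of $(s_1s_2)^{-1-\gamma}\d s_1\d s_2$ on $\{s_2<1/5<s_1<1/4\}$. This is impossible, because $\nu(s_1<1/4)<\infty$. What remains of (\ref{two}) is a multiple of $\mu^{\rm bin}$, which can occur only for $\beta=-\gamma$ or $\beta=1-\gamma$.

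\paragraph{At least two fragments, $\gamma\leq0$}
Here $\sB=0$ by (\ref{Bzero}), so $\sA\geq0$. Let ${\cal L}_\theta$ be the measure under which $z$ has distribution $z^{\theta-1}\d z$ and $\bx/z$ is an independent ${\rm PD}(\gamma,\theta)$ sequence. Up to a constant, $e^{-z}{\cal L}_\theta$ is the Poisson law with intensity $\theta\rho_1$ if $\gamma=0$, and the law of a sample of size $\theta/|\gamma|$ from $\rho_1$ if $\gamma<0$.

As above, Lemma \ref{mixed} shows that on $\{x_2>0\}$ the measure $\tilde\nu$ is an integral of measures ${\cal L}_\theta\otimes\delta_y$, with $\theta>0$ and $\theta\geq2|\gamma|$. For $\gamma=0$, the term (\ref{two}) is excluded by the previous argument, since $\beta\neq0$. Now ${\cal L}_\theta$ has degree $\theta$, and $\theta$ is a dilation-invariant function of $\bx$. So, given $\theta$, the measure in $y$ has degree $\beta-\gamma-\theta$. This forces $\theta\leq\beta-\gamma$, hence $\beta>0$, and yields a mixture of the ${\cal D}_\theta$.

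\paragraph{At most one fragment}
Let $\nu_1$ be the distribution of $s_1$ under $\nu$ restricted to $\{s_2=0\}$. Subtract from $\Phi$ the contribution of $\{s_2>0\}$, which is given by Lemma \ref{elem}. We see that $\int(1-s^p)\nu_1(\d s)$ has the form of the right-hand side of (\ref{phiM}). Its second differences in $p$ are beta integrals, and they identify the finite measure $(1-s)^2\nu_1(\d s)$ on $(0,1)$. We obtain
$$\nu_1(\d s)=\big(Cs^{-1-\gamma}(1-s)^{\beta-1}+C's^{-\gamma}(1-s)^{\beta-2}\big)\d s,\qquad0<s<1,$$
where $C'$ carries a factor $1/\Gamma(\beta-1)$ and so vanishes if $\beta=1$.

Positivity near $0$ and $1$ gives $C,C'\geq0$. Integrability of $1-s$ gives $C=0$ if $\gamma\geq0$, and $C'=0$ if $\beta<0$. So this part of $\nu$ is a combination of $\delta_{\bf0}$, $\mu^{\rm un}$ and, if $\gamma<0$, ${\cal D}_{|\gamma|}$.

Thus $\nu$ is a mixture of elementary measures. If $\beta\neq1$, comparing (\ref{phiM}) with (\ref{crit}) gives $M(\nu)=0$ by linear independence. This proves (d).

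\subsection{From the rates to the semigroup}

Assume (c) and (d). We show that $m_t$ has type $\gamma$. By Lemma \ref{cloud} and scaling, this gives (a). Take all $p_j\geq2+|\beta|$.

\paragraph{Positive index}
Equation (\ref{forw}) can be iterated, and it gives
$$|\partial_t^nm_t(\bp)|\leq\prod_{i<n}2^k\big(\kappa(1,1)+\Phi(|\bp|+i\beta)\big).$$
Since $\Phi(p)=o(p)$, $m_t(\bp)$ is the sum of its Taylor series at $0$. Suppose that the $n$-th derivative at $0$ equals $V_k(|\bp|)\Gamma_\gamma(\bp)$, as is the case for $n=0$. By (\ref{forw}) and (\ref{crit}), the next one is
$$\Gamma_\gamma(\bp)\sum_{j=1}^kV_{k-j+1}(|\bp|+\beta)\left[\binom kj(a_j-j\gamma b_j)+\binom{k-1}{j-1}b_j|\bp|\right].$$
So all the derivatives at $0$ have type $\gamma$, and so does $m_t$.

\paragraph{Negative index}
Now all $b_k=0$ and $\Phi(p)=|a_1|\Gamma(p-\gamma)/\Gamma(p+\beta-\gamma)$. By (\ref{tag}), $m_t(p)$ is integrable in $t$, and $m_t(p-\beta)=\Phi(p-\beta)\int_t^\infty m_r(p)\d r$. By induction,
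$$\int_0^\infty t^nm_t(p)\,\d t=\frac{n!}{\prod_{i=1}^{n+1}\Phi(p-i\beta)}=\frac{n!\,\Gamma(p-\gamma)}{|a_1|^{n+1}\,\Gamma(p-\gamma-(n+1)\beta)}.$$
Fix $\lambda>0$ and put $\hat m_t(\bp)=\int\rho_\lambda(\d x)\,m_t^x(\bp)$. By scaling,
$$\int_0^\infty t^n\hat m_t(p)\,\d t=\frac{n!}{(|a_1|\lambda^{-\beta})^{n+1}}\int x^p\rho_\lambda(\d x).$$
These are the moments of an exponential density, so $\hat m_t(p)=e^{a_1\lambda^{-\beta}t}\int x^p\rho_\lambda(\d x)$. As $p$ is arbitrary,
$$\int\rho_\lambda(\d x)\,E_x\Big[\sum_i\delta_{F_i(t)}\Big]=e^{a_1\lambda^{-\beta}t}\rho_\lambda\qquad\mbox{on }(0,\infty).$$
Integrate (\ref{sep}) against $\rho_\lambda$, and use this identity and (\ref{camp}). For $k\geq2$,
$$\hat m_t(\bp)=\int_0^te^{a_1\lambda^{-\beta}r}\sum_{\#\pi\geq2}a_{\#\pi}\,\lambda^{-\beta-(\#\pi-1)\gamma}\prod_{I\in\pi}\hat m_{t-r}(\bp_I)\,\d r.$$
By induction on $k$, $\hat m_t(\bp)$ is $\lambda^{-|\bp|}\Gamma_\gamma(\bp)$ times a function of $(k,t,\lambda)$. Since $m_t^x(\bp)$ is continuous in $x$, uniqueness of Laplace transforms shows that $m_t^x$ has type $\gamma$ for every $x$. The proof of Theorem \ref{T1} is complete.

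\section{Admissible indices and the conservative case}\label{adm}

\begin{proof}[Proof of Theorem \ref{T2}]
Recall that the mixture in (d) must charge $\{s_2>0\}$. The conservative elementary measures are $\mu_0$, $\mu_0^*$, $\mu^{\rm bin}$ and ${\cal D}_{\beta-\gamma}$. From $J_0(a)=\Gamma(a/\gamma)/\gamma$ we get
$$M(\mu_0)=\frac{\Gamma(\beta/\gamma)}{\Gamma(1+\beta-\gamma)}.$$

Let $\beta<0$. The table forces $\gamma>0$ and $\beta\geq-\gamma$. By Sect.\ \ref{index},
$$\int_S\Big(1-\sum_is_i\Big)\nu(\d\bs)=\Phi(1)=\frac{|a_1|\Gamma(1-\gamma)}{\Gamma(1+\beta-\gamma)}.$$
As $1+\beta-\gamma>-1$, this gives $\beta\geq\gamma-1$, with equality exactly in the conservative case. Conversely, in this range $M(\mu_0)\leq0$ if $\beta>-\gamma$, and $M(\mu^{\rm bin})\leq0$ if $\beta=-\gamma$. Adding a multiple of $\delta_{\bf0}$ produces an example. For $\beta=\gamma-1$, the measure $\nu$ is a multiple of $\mu_0$ if $\gamma>1/2$, and of $\mu^{\rm bin}$ if $\gamma=1/2$. The first is proportional to (\ref{mier}), and the second to the measure of the Brownian height fragmentation \cite{B02}. This is (i).

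Let $0<\beta<1$. The measures $\delta_{\bf0}$, $\mu_\eta$ and ${\cal D}_\theta$ are finite, and for them $M$ is the total mass, which is positive. By the table and (\ref{Jneg}), $M$ has the sign of $\gamma-\beta$ on $\mu_\eta^*$, $\mu^{\rm bin}$ and $\mu^{\rm un}$. So $M(\nu)=0$ is impossible if $\beta<\gamma$. If $\beta=\gamma$, it is possible exactly when $\mu_\eta^*$ or $\mu^{\rm bin}$ is elementary, that is, when $\gamma\geq1/2$. If $\beta>\gamma$, any $\mu_\eta$ or ${\cal D}_\theta$ can be balanced by a multiple of $\mu^{\rm un}$. For $\gamma\leq0$, some ${\cal D}_\theta$ charges $\{s_2>0\}$ exactly when $\beta\geq|\gamma|$. In the conservative case $\mu^{\rm un}$ is not available, so $\mu_0^*$ or $\mu^{\rm bin}$ must be present, and $M(\nu)=0$ fixes the weight of $\mu_0$. This is (ii).

For $\beta=1$ there is no condition on $M$, and the only constraint is $\gamma\geq-1$. The conservative elementary measure, $\mu_0$ or ${\cal D}_{1-\gamma}$, is proportional to ${\rm PD}(\gamma,1-\gamma)$. For $\gamma<0$ it exists only when $1/|\gamma|$ is an integer. This is (iii).
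\end{proof}

\noindent{\bf Remark. }The constant in (\ref{mier}) can be recovered from one expectation. A typical leaf of the stable tree has mean height $\Gamma(1-\gamma)/(\alpha\Gamma(2-2\gamma))$ \cite[Sect.\ 3.2]{M1}. This equals $1/\Phi(2-\gamma)$, so $a_1=-\alpha$. For $\nu=D\mu_0$, (\ref{ab}) gives $a_1=D\Gamma(1-\alpha)/\Gamma(1-\gamma)$, whence $D=D_\alpha$.

\section{Splitting the stable tree at labels}\label{labels}

Let $\bN$ be the excursion measure of the labelled L\'evy tree with branching mechanism $\lambda^\alpha$, and let $\zeta$ be its total mass. Then $\bN(\zeta\in\d x)=c_\gamma\rho_0(\d x)$. By the Esscher transform, $e^{-\zeta}\bN$ is the excursion measure for the mechanism $\psi(w)=(1+w)^\alpha-1$. For $t>0$, let $Z_t$ be the total exit local time of the labels from $(-\infty,t)$. We rely on two known facts.
\begin{itemize}
\item The special Markov property (\cite{LG} for $\alpha=2$, \cite[Sect.\ 3]{RR} in general). Condition on the part of the labelled tree that lies below the first hitting points of $t$. The subtrees above these points, indexed by exit local time and with labels shifted by $-t$, then form a Poisson measure with intensity ${\bf 1}_{[0,Z_t]}(\ell)\d\ell\otimes\bN$.
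\item The equation for exit measures \cite[Sect.\ 4.3]{DLG}, applied to $\psi$ and to Brownian motion on a half-line. For $\theta\geq0$, the function $w(t)=\bN(e^{-\zeta}(1-e^{-\theta Z_t}))$ satisfies
\begin{equation}\label{exit}
w(t)+2\int_0^\infty(t\wedge r)\,\psi(w(r))\,\d r=\theta.
\end{equation}
\end{itemize}
The genealogy of these subtrees is the subordinate tree studied in \cite{LG,RR}. Our concern is their masses when $\zeta=1$.

\begin{proof}[Proof of Theorem \ref{T3}]
Given $\zeta=x$, distances scale like $x^{1-\gamma}$ and labels like $x^{-\beta}$, where $\beta=(\gamma-1)/2$. So the process of masses has the law of $(xF^{\rm lab}(x^\beta t),t\geq0)$.

For $n\geq2$, the sum $\sum_iF_i^{\rm lab}(t)^n$ is non-increasing in $t$. Its expectation is the probability that the largest label on the common ancestral line of $n$ sampled leaves exceeds $t$. That label is positive and has a diffuse law. Hence all these power sums are continuous in probability, and so is $F^{\rm lab}$.

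In the special Markov property, condition further on the positions and masses of the subtrees. This fixes $\zeta$ and the process of masses up to time $t$. The subtrees become independent labelled stable trees with the given masses. By scaling, $F^{\rm lab}$ has the fragmentation property with index $\beta$ at a.e.\ time $t$. It then has it at every time, because $F^{\rm lab}$ is continuous in probability and the fragmentation kernel is consequently weakly continuous on $S$.

Next, the Palm formula gives
$$\bN\big(e^{-\zeta}\Sigma_\bp(F^{\rm lab}(t))\big)=\bN(e^{-\zeta}Z_t^k)\prod_j\bN(\zeta^{p_j}e^{-\zeta}),$$
which reads
\begin{equation}\label{last}
\int\rho_1(\d x)\,x^{|\bp|}m_{x^\beta t}(\bp)=c_\gamma^{k-1}\,\bN(e^{-\zeta}Z_t^k)\,\Gamma_\gamma(\bp).
\end{equation}
By Lemma \ref{fwd} and dominated convergence, for large $p_j$ the left-hand side has derivative $\kappa(\bp)\Gamma(|\bp|+\beta-\gamma)$ at $t=0$.

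By (\ref{exit}), $w(0+)=\theta$, $w''=2\psi(w)$ and $w'\leq0$, and both $w$ and $w'$ vanish at infinity. Hence
$$w'=-2\Big(\int_0^w\psi(v)\,\d v\Big)^{1/2}=-\Psi(w).$$
The function $\Psi$ extends analytically near $0$, so $w$ is analytic in $(t,\theta)$ near $(0,0)$. Therefore $\bN(e^{-\zeta}Z_t^k)=(-1)^{k-1}\partial_\theta^kw|_{\theta=0}$ has derivative $(-1)^k\Psi^{(k)}(0+)$ at $t=0$. Differentiating (\ref{last}) gives (\ref{crit}) with the announced coefficients, first for large $p_j$ and then for all by analyticity. Theorem \ref{T1} gives the other assertions.
\end{proof}

\noindent{\bf A closing comment. }Condition (a) allows any L\'evy density, but the same one at all times and for all initial masses. Condition (b) uses one initial mass and lets the density vary with time, but only among power laws. We have not settled whether an arbitrary time-dependent density, or an arbitrary density for a single initial mass, can give further examples.

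\begin{thebibliography}{99}
\bibitem{AP} D. Aldous and J. Pitman, The standard additive coalescent. {\em Ann. Probab.} 26 (1998), 1703--1726.
\bibitem{JB} J. Berestycki, Ranked fragmentations. {\em ESAIM Probab. Stat.} 6 (2002), 157--175.
\bibitem{BP} N. Berestycki and J. Pitman, Gibbs distributions for random partitions generated by a fragmentation process. {\em J. Stat. Phys.} 127 (2007), 381--418.
\bibitem{B01} J. Bertoin, Homogeneous fragmentation processes. {\em Probab. Theory Related Fields} 121 (2001), 301--318.
\bibitem{B02} J. Bertoin, Self-similar fragmentations. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 319--340.
\bibitem{BG} J. Bertoin and C. Goldschmidt, Dual random fragmentation and coagulation and an application to the genealogy of Yule processes. In {\em Mathematics and Computer Science III}, Birkh\"auser, 2004.
\bibitem{D} J.-F. Delmas, Fragmentation at height associated with L\'evy processes. {\em Stochastic Process. Appl.} 117 (2007), 297--311.
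\bibitem{DGM} R. Dong, C. Goldschmidt and J. B. Martin, Coagulation--fragmentation duality, Poisson--Dirichlet distributions and random recursive trees. {\em Ann. Appl. Probab.} 16 (2006), 1733--1750.
\bibitem{DLG} T. Duquesne and J.-F. Le Gall, {\em Random trees, L\'evy processes and spatial branching processes}. Ast\'erisque 281, 2002.
\bibitem{GP} A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles. {\em J. Math. Sci.} 138 (2006), 5674--5685.
\bibitem{HPW} B. Haas, J. Pitman and M. Winkel, Spinal partitions and invariance under re-rooting of continuum random trees. {\em Ann. Probab.} 37 (2009), 1381--1411.
\bibitem{K} O. Kallenberg, {\em Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{LG} J.-F. Le Gall, Subordination of trees and the Brownian map. {\em Probab. Theory Related Fields} 171 (2018), 819--864.
\bibitem{L} E. Lukacs, A characterization of the gamma distribution. {\em Ann. Math. Statist.} 26 (1955), 319--324.
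\bibitem{MPW} P. McCullagh, J. Pitman and M. Winkel, Gibbs fragmentation trees. {\em Bernoulli} 14 (2008), 988--1002.
\bibitem{M1} G. Miermont, Self-similar fragmentations derived from the stable tree I: splitting at heights. {\em Probab. Theory Related Fields} 127 (2003), 423--454; arXiv:math/0405168.
\bibitem{M2} G. Miermont, Self-similar fragmentations derived from the stable tree II: splitting at nodes. {\em Probab. Theory Related Fields} 131 (2005), 341--375.
\bibitem{MS} G. Miermont and J. Schweinsberg, Self-similar fragmentations and stable subordinators. In {\em S\'eminaire de Probabilit\'es XXXVII}, Lecture Notes in Math. 1832, Springer, 2003.
\bibitem{RR} A. Riera and A. Rosales-Ortiz, The structure of the local time of Markov processes indexed by L\'evy trees. arXiv:2205.04446.
\end{thebibliography}

\end{document}
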